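\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathcal E}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\mathrm d}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Assumption}[Theorem]{Assumption}
\newtheorem{Remark}[Theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title{Propagation estimates for one-dimensional Newtonian gases with applications to
the decay of density waves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider infinitely many Newtonian particles on the line, with a $C^2$,
finite-range, superstable pair potential of arbitrary strength. We prove that this gas
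becomes spatially homogeneous when it starts far from equilibrium with thermal
velocities. Density waves decay at a stretched exponential rate, both on average and in
typical configurations. No scaling limit, stochastic forcing or integrability is
involved. The proof combines Galilean invariance with a deterministic estimate: up to
logarithms, velocities grow at most like $t^{3/5}$ and disturbances travel at most a
distance $t^{8/5}$. We apply the results to free expansion, to the removal of a periodic
field, to crystals and quasicrystals, and to interfaces.
\end{abstract}

\tableofcontents

%--------------------------------------------------------------------------------------
\section{Introduction and main results}
%--------------------------------------------------------------------------------------

It has been known since Poincar\'e \cite{Poi06} that an ideal gas erases its density
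inhomogeneities, although its motion is reversible. The computation is short. If a free
particle starts at $x_j$ with a centred Gaussian velocity of variance $\theta$, then
$\E\,\e^{ikx_j(t)}=\e^{ikx_j}\e^{-\theta k^2t^2/2}$. By the law of large numbers, the
Fourier mode
\begin{equation}\label{eq_mode}
\widehat\rho_L(k,t):=\frac1{2L}\sum_{j:\,|x_j(t)|\le L}\e^{ikx_j(t)}
\end{equation}
of the empirical density is therefore small when $k\ne0$ and $t$ and $L$ are large. See
\cite{DP17} for a quantitative study of this phenomenon in the free expansion of an
ideal gas, and \cite{DSS89,DKS03} for relaxation theorems for ideal gases, hard rods and
harmonic crystals. In all these models the equations of motion can be solved
explicitly.

Whether an interacting gas homogenises in the same way is a basic part of the problem of
approach to equilibrium. The decay of density waves is observed in simulations
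\cite{Tot20}, but the rigorous derivations of kinetic and hydrodynamic equations require
a low-density limit \cite{DHM24} or a noise added to the dynamics \cite{OVY93}. We are
not aware of a proof of homogenisation for a non-integrable Newtonian gas at fixed
density, started far from equilibrium. We give one here, for the one-dimensional model
of Lanford \cite{Lan68} with a superstable potential. The initial positions are subject
only to a bound on their density, and the initial velocities are required to contain an
independent Gaussian component, which can be arbitrarily small. For any $\gamma<1/5$ and
all large $t$, we obtain
\begin{equation}\label{eq_main}
\limsup_{L\to\infty}\E\,\big|\widehat\rho_L(k,t)\big|
\le C\,\e^{-ck^2t^{2\gamma}}+C\langle k\rangle\,\e^{-t^{2/5}},\quad k\in\R.
\end{equation}

The mechanism is the following. The mean velocity of $N$ neighbouring particles
fluctuates by $N^{-1/2}$. By Galilean invariance, this fluctuation displaces the whole
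group by $tN^{-1/2}$, whatever happens inside it, for as long as the rest of the gas can
be ignored. Thus it is enough to show that the state near a given point at time $t$ is
determined by $N\ll t^2$ particles. This is where the difficulty lies. The local energy
method of Dobrushin and Fritz \cite{DF77} allows one particle to collect the energy of
the whole group and to reach a speed of order $N^{1/2}$. It leads to velocities of order
$t$ (see \cite{CM02} and \cite[Ch.~1]{BCM15}), and hence to $N$ of order $t^2$, which is
exactly the threshold. For anharmonic lattices, propagation bounds go back to
\cite{MPPT78}, and almost linear ones follow from the time invariance of a Gibbs measure
\cite{BCDM07}. Our initial states have no such invariance.

The paper is organised as follows. Section \ref{sec_prop} is deterministic. We show that
in a system with $O(N)$ particles, energy $O(N)$ and initial speeds $O(N^{3/8})$, the
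speeds remain $O(N^{3/8}\log N)$ up to time $N^{5/8}$ (Theorem \ref{thm_speed}). For the
infinite system, it follows that each particle satisfies
$$
|v_j(t)|=O\big(t^{3/5}\log^3t\big),\quad t\to\infty,
$$
and that the initial data at distance larger than $t^{8/5}\log^4t$ have a negligible
influence at time $t$ (Theorem \ref{thm_cone}). To our knowledge, the linear bound on
the velocities had not been improved by a power of $t$ before. The proof uses two known
ideas. The first is that the force between two particles with very different velocities
is almost a time derivative. This cancellation was exploited in \cite{CM02,BCM04} to
prove the runaway of a charged particle. The second is the interaction functional
introduced by Bony \cite{Bon87} for discrete Boltzmann equations. We build from them a
corrected exponential moment of the velocities, in which the two-body terms cancel
exactly and the largest three-body terms are absorbed by the dissipation of Bony's
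functional.

In Section \ref{sec_decay} we turn to random initial data. We prove \eqref{eq_main},
with an explicit error for finite $L$ (Theorem \ref{thm_modes}). We then consider the
expectation of a general local observable as a function of the point of observation
(Theorem \ref{thm_local}). For bounded observables this profile becomes locally flat at
the rate $t^{-\gamma}$. If the initial law is periodic, the profile approaches its
spatial mean faster than any power of $t$, and at the rate $\e^{-ct^{2\gamma}}$ for
observables of the positions. The estimates of higher order come from iterating a
commutation relation of the form $[A,U_t]=tU_tD$, as is done for unitary operators in
\cite[Thm.~2.1(c)]{RT23}. Galilean invariance has been used earlier to study mixing in
quantum systems \cite{NT91} and random sweeping in turbulence \cite{Kra64}. At
equilibrium, the destruction of positional order by long-wave fluctuations is classical
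\cite{Mer68}.

Section \ref{sec_app} contains four examples. In the first one, the gas initially fills
the left half of each cell of a periodic array. We show that, almost surely, the
proportion of particles in the right halves at time $t$ is
$\frac12+O(\e^{-ct^{2\gamma}})$. The other examples concern the removal of a periodic
external field, the Bragg peaks of crystals and quasicrystals, and interfaces between
two gases. Appendix \ref{sec_poisson} verifies our assumption on the initial state for a
class of random positions.

The results have two limitations. First, they do not give convergence to a Gibbs state.
In particular, they do not exclude that an ordered pattern survives locally, with a
phase that varies randomly over long distances. Second, singular potentials and
dimensions $d\ge2$ are not covered.

\bigskip
\noindent
{\bf Notations:} We set $\langle k\rangle:=(1+|k|^2)^{1/2}$, and $N$ always denotes an
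integer $\ge2$. A \emph{configuration} is a finite or countable family $Z=(x_j,v_j)_j$
in $\R^2$ with finitely many $x_j$ in each bounded interval. We write $\tau_hZ$ for the
configuration obtained by adding $h$ to all the positions, $B_wZ$ for the one obtained
by adding $w$ to all the velocities, and $Z_{y,N}$ for the subfamily of the particles
with $|x_j-y|\le N$. The letters $C,c$ denote positive constants whose values may change
from line to line.

%--------------------------------------------------------------------------------------
\section{Propagation estimates}\label{sec_prop}
%--------------------------------------------------------------------------------------

\subsection{Finite systems}

The particles have unit mass and obey Newton's equations
\begin{equation}\label{eq_Newton}
\dot x_i=v_i,\qquad\dot v_i=F_i:=-\sum_{j\ne i}\Phi'(x_i-x_j).
\end{equation}
We write $n_m$ for the number of particles in $[m,m+1)$, $m\in\Z$. The following
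assumption is in force throughout the paper.

\begin{Assumption}[Potential]
The function $\Phi\in C^2(\R,\R)$ is even and supported in $[-1,1]$. It is superstable
in the sense of \cite{Rue70}: there exist $\alpha>0$ and $\beta\ge0$ such that
$$
\sum_{i<j}\Phi(x_i-x_j)\ge\alpha\sum_{m\in\Z}n_m^2-\beta M
\quad\hbox{for all $M\ge1$ and $x_1,\dots,x_M\in\R$.}
$$
\end{Assumption}

Superstability holds for instance if $\Phi\ge0$ and $\Phi(0)>0$, and any finite range
can be reduced to $1$ by a change of units. For a finite configuration $Z$, we write
$S_tZ$ for the solution of \eqref{eq_Newton} at time $t$, and we set
$$
\EE(Z):=\sum_jv_j^2+\#\big\{(i,j):|x_i-x_j|\le1\big\}.
$$
The pairs with $i=j$ are counted, so $\EE(Z)$ bounds the number of particles. For
$K\ge1$, let $\ZZ(K,N)$ be the set of finite configurations such that
$$
\EE(Z)\le KN\quad\hbox{and}\quad\max_j|v_j|\le KN^{3/8}.
$$
This set is stable under translation, reflection and removal of particles. In Section
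\ref{sec_prop}, the constants depend only on $\Phi$ and $K$.

\begin{Lemma}[Energy bounds]\label{lem_energy}
Let $Z\in\ZZ(K,N)$, and let $\nu_i:=\#\{l:|x_l-x_i|\le2\}$. Then, at all times,
\begin{enumerate}
\item[(a)] $\sum_iv_i^2\le CN$ and $\sum_i\nu_i\le CN$.
\item[(b)] An interval of length $\ell\ge1$ contains at most $C\ell N^{1/2}$ particles.
\end{enumerate}
\end{Lemma}

\begin{proof}
The energy $\frac12\sum_iv_i^2+\sum_{i<j}\Phi(x_i-x_j)$ is conserved, and its initial
value is at most $(1+\|\Phi\|_\infty)KN$. By superstability,
$\frac12\sum_iv_i^2+\alpha\sum_mn_m^2\le CN$ at all times. Both claims follow, since
$\sum_i\nu_i\le\sum_{|m-m'|\le2}n_mn_{m'}\le5\sum_mn_m^2$.
\end{proof}

Lemma \ref{lem_energy} only bounds the speeds by $CN^{1/2}$. The next theorem is the
main estimate of the paper.

\begin{Theorem}[Maximal speed]\label{thm_speed}
For each $Z\in\ZZ(K,N)$ one has
$$
\max_i|v_i(t)|\le CN^{3/8}\log N,\quad0\le t\le N^{5/8}.
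$$
\end{Theorem}

\begin{proof}
Let $W:=\Lambda N^{3/8}$, where $\Lambda\ge1$ will be fixed in step (iv). Until then, no
constant depends on $\Lambda$.

(i) \emph{Corrected moments.} The function $q(s):=\tanh(s/2)/s$ is smooth on $\R$, and
$q$ and $q'$ are bounded. Set $s_{ij}:=(v_i-v_j)/W$ and
$$
\chi_i:=\e^{v_i/W},\qquad
e_i:=\chi_i\Big(1+W^{-2}\sum_{j\ne i}\Phi(x_i-x_j)\,q(s_{ij})\Big).
$$
Then
\begin{equation}\label{eq_close}
|e_i-\chi_i|\le CW^{-2}\nu_i\,\chi_i.
\end{equation}
Differentiating along \eqref{eq_Newton}, we find $\dot e_i=\sum_{j\ne i}J_{ij}+R_i$ with
\begin{align*}
J_{ij}&:=W^{-1}\chi_i\,\Phi'(x_i-x_j)\big(s_{ij}\,q(s_{ij})-1\big),\\
R_i&:=W^{-3}\chi_i\sum_{j\ne i}\Phi(x_i-x_j)\big(q(s_{ij})F_i+q'(s_{ij})(F_i-F_j)\big).
\end{align*}
Our choice of $q$ gives $s_{ij}\,q(s_{ij})=(\chi_i-\chi_j)/(\chi_i+\chi_j)$, and so
$$
J_{ij}=-\frac2W\,\Phi'(x_i-x_j)\,\frac{\chi_i\chi_j}{\chi_i+\chi_j}.
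$$
Since $\Phi'$ is odd, we have $J_{ji}=-J_{ij}$. Moreover, $|F_i|+|F_j|\le C\nu_i$
whenever $|x_i-x_j|\le1$. Hence
\begin{equation}\label{eq_JR}
|J_{ij}|\le CW^{-1}\chi_i\,{\bf 1}_{\{|x_i-x_j|\le1\}}
\quad\hbox{and}\quad
|R_i|\le CW^{-3}\nu_i^2\,\chi_i.
\end{equation}

(ii) \emph{Weights.} Let $\Theta\in C^1(\R,[0,1])$ be the function whose derivative is
equal to $1/5$ on $[-2,2]$, vanishes outside $[-3,3]$, and is affine on the two
remaining intervals. We weight each particle by a smoothed count of the particles to its
right:
$$
\omega_i:=1+\frac1{KN}\sum_l\Theta(x_l-x_i)\in[1,2],\qquad Q:=\sum_i\omega_ie_i.
$$
We have $\dot\omega_i=(KN)^{-1}\sum_l\Theta'(x_l-x_i)(v_l-v_i)$, and at most $CN^{1/2}$
terms of this sum are nonzero. The Cauchy-Schwarz inequality, Lemma \ref{lem_energy}(a)
and the bound $W\ge N^{1/4}$ give
$$
|\dot\omega_i|\le CN^{-1}\big(N^{1/2}|v_i|+N^{3/4}\big)\le CN^{-1/2}\big(|v_i|+W\big).
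$$
If $|x_i-x_j|\le1$, only the particles within distance $4$ of $x_i$ contribute to
$\omega_i-\omega_j$, so that $|\omega_i-\omega_j|\le CN^{-1/2}$. By the antisymmetry of
$J_{ij}$,
$$
\dot Q=\sum_i\dot\omega_i\chi_i+\sum_i\dot\omega_i(e_i-\chi_i)
+\frac12\sum_{i\ne j}(\omega_i-\omega_j)J_{ij}+\sum_i\omega_iR_i.
$$
With \eqref{eq_close} and \eqref{eq_JR}, this yields
\begin{equation}\label{eq_Qdot}
\dot Q\le\sum_i\dot\omega_i\chi_i+C\sum_i\chi_ir_i,\qquad
r_i:=\frac{\nu_i^2}{W^3}+\frac{\nu_i(|v_i|+W)}{N^{1/2}W^2}.
\end{equation}

(iii) \emph{Dissipation and errors.} We call the particle $i$ fast if $v_i\ge2W$, and
in that case we set
$$
\sigma_i:=\#\big\{l:|x_l-x_i|\le2,~v_l\le v_i/2\big\}.
$$
As $\Theta'$ is even,
$$
\sum_i\dot\omega_i\chi_i
=-\frac1{KN}\sum_{(i,l):\,v_l<v_i}\Theta'(x_l-x_i)(v_i-v_l)(\chi_i-\chi_l).
$$
Every term of the last sum is nonnegative. If $i$ is fast and $l$ is counted in
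$\sigma_i$, then $v_i-v_l\ge W$ and $\chi_i-\chi_l\ge\chi_i/2$. Therefore
\begin{equation}\label{eq_diss}
\sum_i\dot\omega_i\chi_i\le-\frac\Lambda{10K}\,N^{-5/8}\sum_{i\ \rm fast}\chi_i\sigma_i.
\end{equation}

Let $i$ be fast. By Lemma \ref{lem_energy}(a), at most $CN/v_i^2$ particles have a
velocity larger than $v_i/2$. Thus $\nu_i\le\sigma_i+CN/v_i^2$. Since $\sigma_i$ and
$v_i$ are both at most $CN^{1/2}$, we get
$$
\nu_i^2\le CN^{1/2}\sigma_i+CN^2W^{-4}
\quad\hbox{and}\quad
\nu_i(|v_i|+W)\le CN^{1/2}\sigma_i+CNW^{-1}.
$$
Using $W\ge N^{3/8}$, we conclude that
\begin{equation}\label{eq_fast}
r_i\le C\sigma_i\Big(\frac{N^{1/2}}{W^3}+\frac1{W^2}\Big)
+C\Big(\frac{N^2}{W^7}+\frac{N^{1/2}}{W^3}\Big)
\le CN^{-5/8}(\sigma_i+1).
\end{equation}

If $i$ is not fast, then $\chi_i(1+|v_i|/W)\le C$, because $\e^s(1+|s|)$ is bounded on
$(-\infty,2]$. So Lemma \ref{lem_energy} gives
\begin{equation}\label{eq_slow}
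\sum_{i\ \rm not\ fast}\chi_ir_i
\le C\Big(\frac{N^{1/2}}{W^3}+\frac1{N^{1/2}W}\Big)\sum_i\nu_i\le CN^{3/8}.
\end{equation}

(iv) \emph{Conclusion.} We insert \eqref{eq_diss}, \eqref{eq_fast} and \eqref{eq_slow}
in \eqref{eq_Qdot}, and fix $\Lambda$ so large that the total coefficient of
$\sum_{i\ \rm fast}\chi_i\sigma_i$ is negative. Since $W^{-2}\nu_i\le C\Lambda^{-2}$, we
can also ensure by \eqref{eq_close} that $|e_i-\chi_i|\le\chi_i/2$. Then
$$
\frac12\sum_i\chi_i\le Q\le3\sum_i\chi_i
\quad\hbox{and}\quad
\dot Q\le CN^{-5/8}(Q+N).
$$
At time $0$ we have $\chi_i\le\e^K$, and thus $Q\le CN$. By Gr\"onwall's lemma,
$\sum_i\chi_i(t)\le CN$ for $0\le t\le N^{5/8}$. Hence $v_i(t)\le W\log(CN)$ for each
$i$. The lower bound follows by applying this to the reflected configuration
$(-x_j,-v_j)_j$.
\end{proof}

We now compare two finite systems which agree initially on a long interval. The relevant
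time scale is
$$
T_N:=N^{5/8}/\log^2N.
$$

\begin{Proposition}[Locality]\label{prop_local}
For $N$ large enough, depending only on $\Phi$ and $K$, the following holds. Let
$Z,Z'\in\ZZ(K,N)$ satisfy $Z_{0,N}=Z'_{0,N}$, and let $0\le t\le T_N$. Then
\begin{enumerate}
\item[(a)] No particle of either system moves by more than $N/16$ during $[0,t]$.
\item[(b)] If a particle lies in $[-N/4,N/4]$ at time $t$ in one of the two systems,
then it belongs to $Z_{0,N}$, and its states in $S_tZ$ and $S_tZ'$ satisfy
$$
|x_i(t)-x_i'(t)|+|v_i(t)-v_i'(t)|\le\e^{-N}.
$$
\end{enumerate}
\end{Proposition}

\begin{proof}
(a) By Theorem \ref{thm_speed}, all the speeds are bounded on $[0,T_N]$ by
$V:=CN^{3/8}\log N$, and $VT_N\le N/16$ for large $N$.

(b) For $r\le N$ and $s\in[0,T_N]$, let $I(r,s)$ be the set of particles whose position
at time $s$, in at least one of the two systems, has modulus at most $r-Vs$. This set
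decreases with $s$, and so it consists of particles of $Z_{0,N}$. Put
$$
\delta(r,s):=\max_{i\in I(r,s)}\min\big\{1,|x_i(s)-x_i'(s)|\big\},
$$
with $\delta(r,s):=0$ if $I(r,s)$ is empty. We claim that
\begin{equation}\label{eq_force}
|F_i(s)-F_i'(s)|\le CN^{1/2}\,\delta(r+2,s),\quad i\in I(r,s),~r\le N-2.
\end{equation}
If $|x_i(s)-x_i'(s)|\ge1$, then $\delta(r+2,s)=1$ and the claim follows from Lemma
\ref{lem_energy}(b). Otherwise, every particle $j$ interacting with $i$ in one of the
systems belongs to $I(r+2,s)$. There are at most $CN^{1/2}$ such particles. Since
$\Phi'$ is bounded and Lipschitz, each of them contributes at most $C\delta(r+2,s)$ to
the difference of the forces. This proves \eqref{eq_force}.

A particle of $I(r,t)$ belongs to $I(r,s)$ for all $s\le t$, and has the same initial
state in both systems. Integrating \eqref{eq_force} twice, we thus get
$$
\delta(r,t)\le CN^{1/2}\int_0^t(t-s)\,\delta(r+2,s)\,\dd s.
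$$
Starting from $\delta(N,\cdot)\le1$, we obtain
$\delta(N-2l,t)\le(CN^{1/2}t^2)^l/(2l)!$ by induction on $l$. We choose
$l:=\lfloor N/4\rfloor-1$ and use $t^2\le N^{5/4}$ and $(2l)!\ge(2l/\e)^{2l}$. This
gives
$$
\delta(N/2+2,t)\le\big(CN^{-1/4}\big)^l\le\e^{-2N},\quad0\le t\le T_N,
$$
for large $N$. A particle as in the statement belongs to $I(N/2,t)$. We conclude by
integrating \eqref{eq_force} with $r=N/2$, once for the velocity and twice for the
position.
\end{proof}

\subsection{Infinite systems}

As usual, the dynamics of an infinite configuration is defined as the limit of the
dynamics of its finite parts. Proposition \ref{prop_local} gives both the existence of
this limit and its rate of convergence.

\begin{Theorem}[Propagation estimates]\label{thm_cone}
For each $K\ge1$ there exists $N_K$ with the following property. Let $Z$ be a
configuration, and let $y\in\R$ and $N_0\ge N_K$ be such that $Z_{y,N}\in\ZZ(K,N)$ for
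all $N\ge N_0$. Then
\begin{enumerate}
\item[(a)] As $N\to\infty$, the state of each particle in $S_tZ_{y,N}$ converges,
locally uniformly in $t\ge0$. The limit $S_tZ$ solves \eqref{eq_Newton} and does not
depend on the centre $y$. In particular, $S_t\tau_hZ=\tau_hS_tZ$.
\item[(b)] Let $N\ge N_0$ and $0\le t\le T_N$. If a particle lies within distance $N/8$
of $y$ in $S_tZ$ or in $S_tZ_{y,N}$, then it belongs to $Z_{y,N}$, and its states in
these two configurations differ by at most $2\e^{-N}$.
\item[(c)] Let $N\ge N_0$ and $0\le t\le T_N$. Point (b) applies to every particle with
$|x_j(0)-y|\le N/16$, and its speed in $S_tZ$ is at most $CN^{3/8}\log N$.
\end{enumerate}
\end{Theorem}

\begin{proof}
We may assume that $y=0$. Choose $N_K\ge16$ such that, for $N\ge N_K$, the sequence
$T_N$ increases and Proposition \ref{prop_local} holds with $2K$ in place of $K$. For
$N\ge N_0$, that proposition applies to $Z_{0,N}$ and $Z_{0,N+1}$, which both belong to
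$\ZZ(2K,N)$.

Fix $N\ge N_0$ and $t\le T_N$. Suppose that a particle lies in $[-N/8-1,N/8+1]$ in the
configuration $S_tZ_{0,N'}$, for some $N'\ge N$. We apply Proposition
\ref{prop_local}(b) to consecutive indices, going down from $N'$ to $N$ and up from $N'$
to infinity. The errors add up to at most $\sum_{n\ge N}\e^{-n}\le2\e^{-N}\le1$, so the
particle stays in $[-N/4,N/4]$ at each step. It follows that the particle belongs to
$Z_{0,N}$, that its states converge, and that the limit is within $2\e^{-N}$ of its
state in $S_tZ_{0,N}$.

By Proposition \ref{prop_local}(a), this argument applies with $N'=N$ to each particle
with $|x_j(0)|\le N/16$. Since $T_N\to\infty$, this proves the convergence in (a). Point
(b) then follows from the same argument, and (c) from Theorem \ref{thm_speed}.

The argument also shows that, in all the systems $Z_{0,N'}$ with $N'\ge N$, only the
particles of $Z_{0,N}$ visit $[-N/8-1,N/8+1]$ before time $T_N$. So we can pass to the
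limit in the integral form of \eqref{eq_Newton}. Finally, let $y'\in\R$ and
$N':=N+\lceil|y'|\rceil$. For large $N$, the configuration $Z_{y',N'}$ contains
$Z_{0,N}$ and is contained in $Z_{0,2N}$. Hence it belongs to $\ZZ(2K,N)$, and
Proposition \ref{prop_local} shows that the centre $y'$ gives the same limit.
\end{proof}

\begin{Remark}
For large $t$, the integer $N=\lceil t^{8/5}\log^4t\rceil$ satisfies $T_N\ge t$. With
this choice, points (b) and (c) give the two deterministic bounds stated in the
introduction. We do not expect the exponents $8/5$ and $3/5$ to be optimal. What matters
below is that $8/5<2$.
\end{Remark}

%--------------------------------------------------------------------------------------
\section{Decay estimates far from equilibrium}\label{sec_decay}
%--------------------------------------------------------------------------------------

\subsection{Initial states and Galilean boosts}

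From now on the initial configuration is random, and the constants may depend on its
law. We impose the following conditions, which involve neither translation invariance
nor any relation with a Gibbs measure.

\begin{Assumption}[Initial state]\label{ass_state}
One has $Z=(x_j,u_j+\sqrt\theta\,\xi_j)_j$, where $\theta>0$, $Z^0=(x_j,u_j)_j$ is a
random configuration, and the $\xi_j$ are independent standard Gaussian variables,
independent of $Z^0$. Furthermore, there exist $K_0\ge1$ and $c_0>0$ such that
$$
\PP\big(Z^0_{y,N}\notin\ZZ(K_0,N)\big)\le c_0^{-1}\e^{-c_0N^{1/4}}
\quad\hbox{for all $y\in\R$ and $N\ge2$.}
$$
\end{Assumption}

The last condition is trivially satisfied if the $u_j$ and the numbers $n_m$ are bounded
by a constant. Appendix \ref{sec_poisson} treats more general local Maxwellian states.

Given $y$ and $N$, let $M$ be the number of particles of $Z_{y,N}$, and set
$$
w:=\frac{\sqrt\theta}M\sum_{j:\,|x_j-y|\le N}\xi_j,\qquad
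\widetilde Z_{y,N}:=B_{-w}Z_{y,N},
$$
with $w:=0$ if $M=0$. The mean of independent standard Gaussian variables is independent
of their deviations from the mean. Thus, given $Z^0$ and $\widetilde Z_{y,N}$, and if
$M\ge1$, the variable $w$ is a centred Gaussian with variance $\theta/M$. The Galilean
invariance of \eqref{eq_Newton} gives
\begin{equation}\label{eq_Galileo}
S_tZ_{y,N}=\tau_{tw}B_w\,S_t\widetilde Z_{y,N}.
\end{equation}

\begin{Lemma}[Regularity scale]\label{lem_scale}
Under Assumption \ref{ass_state}, there exist $K\ge1$, $c>0$ and, for each $y\in\R$, a
random integer $N_*(y)\ge N_K$ such that
\begin{enumerate}
\item[(a)] $Z_{y,N}$ and $\widetilde Z_{y,N}$ belong to $\ZZ(K,N)$ for all
$N\ge N_*(y)$.
\item[(b)] For each $p\ge0$, one has
$\E\big[N_*(y)^p\,{\bf 1}_{\{N_*(y)>N\}}\big]\le C_p\,\e^{-cN^{1/4}}$, uniformly in $y$
and $N$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We condition on $Z^0$ and suppose that $Z^0_{y,N}\in\ZZ(K_0,N)$, so that $M\le K_0N$.
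Since $\E\,\e^{\xi_j^2/4}=\sqrt2$, the $M$ variables $\xi_j$ attached to $Z_{y,N}$
satisfy
$$
\PP\Big(\sum_j\xi_j^2>4K_0N\Big)\le\e^{-K_0N/2},\qquad
\PP\Big(\max_j|\xi_j|>N^{3/8}\Big)\le2K_0N\e^{-N^{3/4}/2}.
$$
Subtracting from the $\xi_j$ their mean does not increase $\sum_j\xi_j^2$, and at most
doubles $\max_j|\xi_j|$. So, outside these two events, $Z_{y,N}$ and
$\widetilde Z_{y,N}$ belong to $\ZZ(K,N)$ for some $K$ depending only on $K_0$ and
$\theta$. Let $N_*(y)$ be the smallest integer $\ge N_K$ satisfying (a). A union bound
over the scales gives $\PP(N_*(y)>N)\le C\e^{-c'N^{1/4}}$ for some $c'>0$, and (b)
follows with $c=c'/2$.
\end{proof}

In particular, $S_tZ$ is almost surely defined for all $t\ge0$. For the rest of the
paper, we fix $\gamma\in(0,1/5)$ and allow the constants to depend on it. To each time
$t$ we associate the scale
\begin{equation}\label{eq_N}
N:=\big\lceil t^{2-2\gamma}\big\rceil.
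\end{equation}
Since $2-2\gamma>8/5$, for $t$ large enough we have $t\le T_N$ and
$N^{1/2}/t\le2t^{-\gamma}$. For the same reason, Lemma \ref{lem_scale}(b) gives
\begin{equation}\label{eq_tail}
N^p\e^{-N}+\E\big[N_*(y)^p\,{\bf 1}_{\{N_*(y)>N\}}\big]\le C_p\,\e^{-t^{2/5}},
\quad p\ge0.
\end{equation}

\subsection{Fourier modes of the density}

Our first decay estimate concerns the modes \eqref{eq_mode}. The modulus is inside the
expectation, so this is a statement about typical configurations.

\begin{Theorem}[Decay of density waves]\label{thm_modes}
Under Assumption \ref{ass_state}, there exist $t_0,C,c>0$ such that
$$
\E\,\big|\widehat\rho_L(k,t)\big|
\le C\Big(\e^{-ck^2t^{2\gamma}}+\langle k\rangle\,\e^{-t^{2/5}}
+t^{1-\gamma}L^{-1/2}\Big)
$$
for all $t\ge t_0$, $L\ge t^{2-2\gamma}$ and $k\in\R$.
\end{Theorem}

\begin{proof}
Let $N$ be given by \eqref{eq_N}, so that $N\le2L$. A particle which visits a point $y$
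during $[0,t]$ belongs to $Z_{y,\max\{N,N_*(y)\}}$, by Theorem \ref{thm_cone}(b). Hence
\begin{equation}\label{eq_cross}
\E\,\#\{\hbox{particles visiting $y$ during $[0,t]$}\}\le CN,\quad y\in\R.
\end{equation}
Applying this with $y=\pm L$, we can replace the condition $|x_j(t)|\le L$ in
\eqref{eq_mode} by $|x_j(0)|\le L$. The expected error is at most
$CN/L\le C(N/L)^{1/2}$.

For $l\in\Z$, let $y_l:=lN/8$ and $I_l:=[y_l-N/16,y_l+N/16)\cap[-L,L]$. At most $CL/N$
of these intervals are nonempty. Let $M_l$ and $w_l$ be the variables $M$ and $w$
attached to $Z_{y_l,N}$. We set
$$
\Sigma_l:=\sum_{j:\,x_j(0)\in I_l}\e^{ikx_j(t)},\qquad
\Sigma_l':={\bf 1}_{\{M_l\le KN\}}\sum_{j:\,x_j(0)\in I_l}\e^{ikx_j^l(t)},
$$
where $x_j^l(t)$ is the position of the particle $j$ in $S_tZ_{y_l,N}$. If
$N_*(y_l)\le N$, then Theorem \ref{thm_cone}(c) gives
$|\Sigma_l-\Sigma_l'|\le2KN|k|\,\e^{-N}$. If $N_*(y_l)>N$, then
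$|\Sigma_l-\Sigma_l'|\le2KN_*(y_l)$. So \eqref{eq_tail} implies that
\begin{equation}\label{eq_blocks}
\frac1{2L}\sum_l\E\,|\Sigma_l-\Sigma_l'|\le C\langle k\rangle\,\e^{-t^{2/5}}.
\end{equation}

By \eqref{eq_Galileo}, $\Sigma_l'$ is the product of $\e^{iktw_l}$ with a function of
$Z^0$ and $\widetilde Z_{y_l,N}$. This function is bounded by $KN$ and vanishes unless
$1\le M_l\le KN$. Integrating first over $w_l$, we obtain
$$
\big|\E[\Sigma_l'\mid Z^0]\big|\le KN\exp\Big(-\frac{\theta k^2t^2}{2KN}\Big)
\le KN\e^{-ck^2t^{2\gamma}}.
$$
Given $Z^0$, the variables $\Sigma_l'$ and $\Sigma_{l'}'$ are independent when
$|l-l'|>16$, because they depend on disjoint sets of variables $\xi_j$. Thus the
conditional variance of $\sum_l\Sigma_l'$ is at most $C(L/N)(KN)^2\le CLN$, and
$$
\frac1{2L}\,\E\,\Big|\sum_l\Sigma_l'\Big|\le C\e^{-ck^2t^{2\gamma}}+C(N/L)^{1/2}.
$$
Together with \eqref{eq_blocks}, this proves the claim.
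\end{proof}

\subsection{Local observables}

We now show that the whole state homogenises, and not only its density. A \emph{local
observable of order} $p\ge0$ is a function
$$
g(Z)=\Psi\Big(\sum_j\varphi(x_j,v_j)\Big),
$$
where $\varphi\in C^\infty(\R^2,\R^m)$ is bounded with all its derivatives and vanishes
for large $|x|$, and where $\Psi\in C^\infty(\R^m)$ and each of its derivatives are
$O(\langle\cdot\rangle^p)$. We call $g$ \emph{positional} if $\varphi$ does not depend
on $v$. The \emph{profile} of $g$ at time $t$ is
$$
P_t(y):=\E\,g(\tau_{-y}S_tZ),\quad y\in\R.
$$
The constants below may depend on $g$, but not on $y$ or $t$.

\begin{Proposition}[Smooth approximation of the profile]\label{prop_smooth}
Suppose that Assumption \ref{ass_state} holds, and let $g$ be a local observable of
order $p$. For $t$ large enough and each $y\in\R$, there exists $G\in C^\infty(\R)$ such
that, with $N$ given by \eqref{eq_N},
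\begin{enumerate}
\item[(a)] $|P_t(z)-G(z)|\le C\e^{-t^{2/5}}$ if $|z-y|\le N/10$.
\item[(b)] $\|G^{(n)}\|_\infty\le C_n\,t^{p-n\gamma}$ for all $n\ge1$. If $g$ is
positional, one can take $C_n=C^{n+1}\sqrt{n!}$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Let $\Omega$ be the event $\{\widetilde Z_{y,N}\in\ZZ(K,N)\}$, which contains
$\{N_*(y)\le N\}$. We define
$$
G(z):=\E\big[{\bf 1}_\Omega\,g(\tau_{-z}S_tZ_{y,N})\big]
\quad\hbox{and}\quad
f(h,w'):=g\big(\tau_hB_{w'}S_t\widetilde Z_{y,N}\big),\quad h,w'\in\R.
$$
On $\Omega$, at most $CN^{1/2}$ particles contribute to $f(h,w')$, by Lemma
\ref{lem_energy}(b). The chain rule thus gives
\begin{equation}\label{eq_f}
\|\partial_2^lf\|_\infty\le C_l\,N^{(p+l)/2}\quad\hbox{on $\Omega$, for all $l\ge0$.}
\end{equation}
By \eqref{eq_Galileo}, we also have $g(\tau_{-z}S_tZ_{y,N})=f(tw-z,w)$.

(a) If $|z-y|\le N/10$ and $t$ is large, then $g\circ\tau_{-z}$ depends only on the
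particles within distance $N/8$ of $y$. On $\{N_*(y)\le N\}$, Theorem \ref{thm_cone}(b)
and Lemma \ref{lem_energy}(b) give
$$
\big|g(\tau_{-z}S_tZ)-g(\tau_{-z}S_tZ_{y,N})\big|\le CN^{(p+1)/2}\e^{-N}.
$$
On $\{N_*(y)>N\}$, the same two results at the scale $N_*(y)$ give
$|g(\tau_{-z}S_tZ)|\le CN_*(y)^{p/2}$, while the integrand defining $G$ is at most
$CN^{p/2}$ by \eqref{eq_f}. The claim now follows from \eqref{eq_tail}.

(b) The event $\{M=0\}$ contributes a constant to $G$, which we discard. Let $\pi_M$ be
the centred Gaussian density with variance $\theta/M$. We condition on $Z^0$ and
$\widetilde Z_{y,N}$, and shift the variable $w$ by $s/t$. This gives
$$
G(z+s)=\E\Big[{\bf 1}_\Omega\int_\R f(tw-z,w+s/t)\,\pi_M(w+s/t)\,\dd w\Big],
\quad s\in\R.
$$
Therefore $G$ is smooth, and
$$
G^{(n)}(z)=t^{-n}\sum_{l=0}^n\binom nl\,
\E\Big[{\bf 1}_\Omega\int_\R(\partial_2^lf)(tw-z,w)\,\pi_M^{(n-l)}(w)\,\dd w\Big].
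$$
The $l$-th Hermite polynomial has norm $\sqrt{l!}$ in the Gaussian space $\mathrm L^2$,
so that $\|\pi_M^{(l)}\|_{\mathrm L^1}\le\sqrt{l!}\,(M/\theta)^{l/2}$. Since $M\le KN$
on $\Omega$, we deduce from \eqref{eq_f} that
$$
\|G^{(n)}\|_\infty\le C_n\,N^{p/2}\big(N^{1/2}/t\big)^n.
$$
If $g$ is positional, only the term $l=0$ is present, and the constant is at most
$C\sqrt{n!}\,(K/\theta)^{n/2}$. It remains to use $N^{1/2}/t\le2t^{-\gamma}$.
\end{proof}

\begin{Theorem}[Homogenisation of the state]\label{thm_local}
Suppose that Assumption \ref{ass_state} holds, and let $g$ be a local observable of
order $p$. Then, for $t$ large enough,
\begin{enumerate}
\item[(a)] If $p=0$, one has
$$
|P_t(y+h)-P_t(y)|\le C\langle h\rangle\,t^{-\gamma},\quad y,h\in\R.
$$
\item[(b)] Assume that the law of $Z$ is invariant under $\tau_a$ for some $a>0$, and
let $\overline P_t:=\frac1a\int_0^aP_t(y)\,\dd y$. Then for each $n\ge1$,
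$$
\sup_{y\in\R}\big|P_t(y)-\overline P_t\big|=O(t^{-n}),\quad t\to\infty.
$$
\item[(c)] Assume in addition that $g$ is positional. Then
$$
\sup_{y\in\R}\big|P_t(y)-\overline P_t\big|\le C\e^{-ct^{2\gamma}}.
$$
\end{enumerate}
\end{Theorem}

\begin{proof}
Fix $y$, and let $G$ be given by Proposition \ref{prop_smooth}.

(a) For $|h|\le N/10$, we use that proposition with $n=1$. For larger $|h|$, the claim
holds because $g$ is bounded.

(b) Consider the operator
$$
(\Delta f)(z):=f(z)-\frac1a\int_{-a/2}^{a/2}f(z+h)\,\dd h.
$$
It commutes with differentiation and satisfies $\|\Delta f\|_\infty\le a\|f'\|_\infty$.
Moreover, $|(\Delta^nf)(y)|$ is at most $2^n$ times the supremum of $|f|$ on
$[y-na/2,y+na/2]$. The profile $P_t$ is $a$-periodic by Theorem \ref{thm_cone}(a), and
so $\Delta^nP_t=P_t-\overline P_t$ for all $n\ge1$. Writing $P_t=G+(P_t-G)$, we obtain
\begin{equation}\label{eq_iter}
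\big|P_t(y)-\overline P_t\big|\le a^nC_n\,t^{p-n\gamma}+2^nC\e^{-t^{2/5}}
\quad\hbox{whenever $na/2\le N/10$.}
\end{equation}
Since $n$ is arbitrary, the claim follows.

(c) We use \eqref{eq_iter} with $C_n=C^{n+1}\sqrt{n!}\le C^{n+1}n^{n/2}$ and
$n=\lfloor\varepsilon t^{2\gamma}\rfloor$. The condition $na/2\le N/10$ holds for large
$t$. The first term is at most $Ct^p(aC\sqrt\varepsilon)^n$, which is bounded by
$Ct^p\e^{-n}$ if $\varepsilon>0$ is small enough. The second term is smaller than
$\e^{-n}$ for large $t$, because $2\gamma<2/5$.
\end{proof}

\begin{Remark}
(a) For a finite system, let $U_tg:=g\circ S_t$, $A:=\sum_j\partial_{v_j}$ and
$D:=\sum_j\partial_{x_j}$. The infinitesimal form of \eqref{eq_Galileo} is
$[A,U_t]=tU_tD$, and the formula for $G^{(n)}$ is the result of using this relation $n$
times. Each use gains a factor $t^{-1}$ and costs a factor $N^{1/2}$.

(b) The condition $\theta>0$ cannot be removed, since equally spaced particles at rest
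form a stationary solution of \eqref{eq_Newton}.
\end{Remark}

%--------------------------------------------------------------------------------------
\section{Applications}\label{sec_app}
%--------------------------------------------------------------------------------------

We describe four initial states to which the theorems apply. The first two are periodic
in law, and the last two need not be.

\subsection{Free expansion}

This is an interacting, periodic version of the experiment studied in \cite{DP17}. Fix
$a>0$ and $n_0\ge1$. In the left half of each cell $[la,(l+1)a)$, $l\in\Z$, we place
$n_0$ particles according to an arbitrary joint law, the same for all the cells and
independently from cell to cell. The velocities are independent centred Gaussians with
variance $\theta$. Assumption \ref{ass_state} holds, and the law of $Z$ is invariant and
ergodic under $\tau_a$.

For a Borel set $I\subset[0,a)$ and large $t$, let
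$$
\mu_t(I):=n_0^{-1}\,\E\,\#\{j:x_j(t)\in I\}.
$$
By \eqref{eq_cross}, the expected number of particles in $[-L,L]$ changes between the
times $0$ and $t$ by an amount bounded uniformly in $L$. Thus $\mu_t$ is a probability
measure. By Birkhoff's theorem, the proportion of the particles in $[-L,L]$ which lie in
$I+a\Z$ at time $t$ converges almost surely to $\mu_t(I)$ as $L\to\infty$. For integers
$m\ge1$, Theorem \ref{thm_modes} gives
$$
|\widehat\mu_t(m)|
=\frac a{n_0}\lim_{L\to\infty}\big|\E\,\widehat\rho_L(2\pi m/a,t)\big|
\le C\big(\e^{-cm^2t^{2\gamma}}+m\,\e^{-t^{2/5}}\big).
$$
The Erd\H os-Tur\'an inequality \cite[Ch.~1]{Mon94} states that, for each interval
$I\subset[0,a)$ and each $n\ge1$,
$$
\Big|\mu_t(I)-\frac{|I|}a\Big|\le C\Big(\frac1n+\sum_{m=1}^n
\frac{|\widehat\mu_t(m)|}m\Big).
$$
With $n=\lceil\e^{t^{2\gamma}}\rceil$, the right-hand side is at most
$C\e^{-ct^{2\gamma}}$. In particular, at each large time $t$, the proportion of
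particles in the initially empty half-cells is almost surely
$$
\tfrac12+O\big(\e^{-ct^{2\gamma}}\big).
$$

\subsection{Removal of a periodic field}

Assume that $\Phi\ge0$ and $\Phi(0)>0$. Let $U:\R\to[0,\infty]$ be a measurable
$a$-periodic external potential of any amplitude. Take for the positions an $a$-periodic
Gibbs state for $\Phi$ and $U$, with activity $z$ and temperature $\theta$, and take
Maxwellian velocities at the same temperature. At time $0$ the potential $U$ is switched
off.

The conditional intensity of the positions is bounded by $z$. By \cite{GK97}, they can
therefore be realised as a subset of a Poisson process of intensity $z$, and Assumption
\ref{ass_state} follows from Lemma \ref{lem_poisson}. We apply Theorem
\ref{thm_local}(b) with $\varphi=(\varphi_1,\dots,\varphi_m)$ and
$\Psi(s_1,\dots,s_m)=s_1\cdots s_m$. It shows that the correlation
$$
\E\prod_{l=1}^m\sum_j\varphi_l\big(x_j(t)-y,v_j(t)\big)
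$$
is independent of $y$, up to an error which decays faster than any power of $t$. For the
correlations of the density, the error is $O(\e^{-ct^{2\gamma}})$ by Theorem
\ref{thm_local}(c).

\subsection{Crystals and quasicrystals}

Let the initial positions form a deterministic, uniformly discrete subset of $\R$, such
as a lattice or a Fibonacci chain, and let the velocities be Maxwellian at a temperature
$\theta>0$. For these two examples, the limit
$\lim_{L\to\infty}\widehat\rho_L(k,0)$ exists for all $k$, and its nonzero values are
the amplitudes of the Bragg peaks. Assumption \ref{ass_state} holds with $u_j=0$, so
\eqref{eq_main} applies. Every Bragg peak with $k\ne0$ thus decays at a stretched
exponential rate, however low the temperature and however strong the interaction.

\subsection{Interfaces}

Suppose that the two half-lines are initially filled with gases of different densities,
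temperatures and mean velocities. For instance, take Poisson positions and Maxwellian
velocities on each side, so that Lemma \ref{lem_poisson} applies. One may ask whether a
microscopic interface or shock profile can be seen by an observer who follows a suitable
deterministic path $t\mapsto y(t)$.

The answer is negative, for any state satisfying Assumption \ref{ass_state}. Indeed,
suppose that $\tau_{-y(t)}S_tZ$ converges in law, as a point process on $\R^2$, along a
sequence of times tending to infinity. For nonnegative
$\varphi\in C_{\rm c}^\infty(\R^2)$, the function $\exp(-\sum_j\varphi(x_j,v_j))$ is a
local observable of order $0$. Since Theorem \ref{thm_local}(a) is uniform in $y$, the
Laplace functional of the limit is invariant under spatial translations. As this
functional determines the law, the limit is translation invariant.

%--------------------------------------------------------------------------------------
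\appendix
\section{States dominated by a Poisson process}\label{sec_poisson}
%--------------------------------------------------------------------------------------

The following lemma provides the random initial states used in Section \ref{sec_app}.

\begin{Lemma}\label{lem_poisson}
Suppose that the initial positions can be realised as a subset of a Poisson process of
constant intensity. Suppose also that, given the positions, the velocities are
independent Gaussians with means $m_j\in[-b,b]$ and variances $\theta_j\in[\theta,b]$,
where $0<\theta\le b$. Then Assumption \ref{ass_state} holds.
\end{Lemma}

\begin{proof}
We can realise the velocities as $u_j+\sqrt\theta\,\xi_j$ with
$u_j:=m_j+(\theta_j-\theta)^{1/2}\xi_j'$, where the $\xi_j$ and $\xi_j'$ are independent
standard Gaussians.

The number of pairs counted in $\EE(Z^0_{y,N})$ is at most $3\sum_m\zeta_m^2$. Here the
sum has at most $3N$ terms, and the $\zeta_m$ are the numbers of Poisson points in the
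unit cells which meet $[y-N,y+N]$. They are independent and identically distributed, and
$$
\PP\Big(\max_m\zeta_m>N^{1/4}\Big)\le CN\e^{-N^{1/4}}.
$$
Let $\lambda:=N^{-1/4}$ and $Y_m:=\zeta_m^2\,{\bf 1}_{\{\zeta_m\le N^{1/4}\}}$. Since
$\lambda Y_m\le\zeta_m$, we have $\E\,\e^{\lambda Y_m}\le1+\lambda\kappa$ with
$\kappa:=\E[\zeta_m^2\e^{\zeta_m}]<\infty$. Markov's inequality then gives
$$
\PP\Big(\sum_mY_m>(3\kappa+1)N\Big)\le\e^{-\lambda N}=\e^{-N^{3/4}}.
$$
Outside these two events, the number of pairs, and hence the number of particles, is at
most $CN$. The two Gaussian bounds in the proof of Lemma \ref{lem_scale}, applied to the
$\xi_j'$, then show that $\sum_ju_j^2\le CN$ and $\max_j|u_j|\le CN^{3/8}$, except on an
event of probability at most $C\e^{-cN^{3/4}}$.
\end{proof}

%--------------------------------------------------------------------------------------
\end{document}
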